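\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Discrete iterated operators with arbitrary kernels]{Weighted inequalities for discrete iterated operators with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D15, 46E30, 47B37}
\keywords{Weighted inequality, supremum operator, kernel operator, factorization}

\begin{abstract}
We characterize the inequality
\[
\Bigg(\sum_{n\in\Z}w_n\Big[\sup_{i\le n}U(i,n)\sum_{j\le i}a_j\Big]^q\Bigg)^{\frac1q}\le C\Bigg(\sum_{n\in\Z}a_n^pv_n\Bigg)^{\frac1p}
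\]
for every nonnegative kernel $U$ and all $0<p,q\le\infty$, thereby removing the regularity hypothesis of Gogatishvili, Pick and \"Unver. The corresponding Hardy-type inequality is characterized for every kernel when $\min(p,q)\le1$. For $q<p<\infty$ the criterion is the convergence of one recursively defined series. We prove that no finite formula made of sums, suprema and powers can replace it, even for monotone kernels. We also determine exactly the kernels for which the equivalence theorems of Gogatishvili, Pick and \"Unver hold. For kernels with constant of regularity $\kappa$, the optimal constant in those theorems is of order $(\log\log\kappa)^{1/p}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the boundedness of discrete supremum operators and Hardy-type operators whose kernels are not assumed to be regular.

Supremum operators entered the theory of weighted inequalities through the rearrangement estimate for the fractional maximal operator in~\cite{CKOP}, and they were studied systematically in~\cite{GOP}. Their discrete versions were treated in~\cite{GKOP} and recently, on the cone of nonincreasing sequences, in~\cite{UGBK}. Hardy-type operators with kernels have mostly been studied under the condition of Bloom and Kerman~\cite{BK} and Oinarov~\cite{Oin}, see also~\cite{Kre}, or under its higher-order variants, see~\cite{OTK} for $1<q<p<\infty$. For $q<1$ there are also results for kernels satisfying a weak maximum principle~\cite{QV} and for dyadic kernels~\cite{HV}.

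A \emph{kernel} is any function $U\colon\Z\times\Z\to[0,\infty)$. We call it \emph{monotone} if it is nonincreasing in the first variable and nondecreasing in the second, and \emph{$\kappa$-regular} if it is monotone and
\[
U(i,n)\le\kappa\,(U(i,j)+U(j,n))\qquad\text{whenever }i\le j\le n.
\]
Given weights $v$ and $w$, we ask when the inequalities
\begin{align}
\Bigg(\sum_{n\in\Z}w_n\Big[\sum_{i\le n}U(i,n)a_i\Big]^q\Bigg)^{\frac1q}&\le C\Bigg(\sum_{n\in\Z}a_n^pv_n\Bigg)^{\frac1p},\label{E:sum}\\
\Bigg(\sum_{n\in\Z}w_n\Big[\sup_{i\le n}U(i,n)\sum_{j\le i}a_j\Big]^q\Bigg)^{\frac1q}&\le C\Bigg(\sum_{n\in\Z}a_n^pv_n\Bigg)^{\frac1p}\label{E:sup}
\end{align}
hold for all nonnegative sequences $a$. For regular kernels, both questions were answered by Gogatishvili, Pick and \"Unver~\cite{GPU}. The core of their work consists of equivalence theorems \cite[Theorems~2.3, 3.8 and~3.10]{GPU}, which allow a supremum to be replaced by a sum of $p$-th powers.

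We improve these results in four ways.
\begin{enumerate}
\item We characterize \eqref{E:sup} for every kernel and all exponents, and \eqref{E:sum} for every kernel when $\min(p,q)\le1$ (Theorems~\ref{T:rec} and~\ref{T:sup}). The constants depend only on $p$ and $q$. When $q<p<\infty$, the criterion is recursive.
\item We show that the best constant in \eqref{E:sup} is equivalent to a closed formula for all monotone kernels if and only if $p\le q$ or $p=\infty$ (Theorem~\ref{T:no}). So in the remaining range, criteria of the traditional form do not exist.
\item We find a necessary and sufficient condition on the kernel for the discrete equivalence theorems of~\cite{GPU} to hold (Theorems~\ref{T:class} and~\ref{T:equiv}).
\item We find the sharp dependence of those theorems on $\kappa$ (Theorem~\ref{T:loglog}).
\end{enumerate}
We claim nothing new about the linear inequality \eqref{E:sum} when $1<p,q<\infty$.

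Several ideas are borrowed. Changes of density go back to Nikishin~\cite{Nik}, Maurey~\cite{Mau} and Pisier~\cite{Pis}. Their theorems characterize inequalities like ours by the existence of an auxiliary function, and Maurey's theorem was applied to weighted inequalities in~\cite{HV}. Our recursion constructs such a function. It is akin to Nikishin's exhaustion argument and to one-pass greedy rules in submodular optimization, such as that of~\cite{NET}. The proof of Theorem~\ref{T:no} is an approximate version of the Ehrenfeucht--Fra\"\i ss\'e method, see~\cite{Lib}.

Sections~\ref{S:2} and~\ref{S:3} contain the statements concerning \eqref{E:sum} and \eqref{E:sup}, respectively. The proofs, which are self-contained, occupy Sections~\ref{S:4} and~\ref{S:5}.

Weights are finite and nonnegative, $1/0=\infty$, $0\cdot\infty=0$ and $p'=p/(p-1)$. The usual modifications apply to infinite exponents. If $p=\infty$, the best constants in \eqref{E:sum} and \eqref{E:sup} are obtained by inserting $a=1/v$, so we assume $p<\infty$ unless stated otherwise. We always write $r=q/p$. The constants in $\lesssim$ and $\approx$ depend at most on $p$ and $q$.

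\section{Hardy type operators with arbitrary kernels}\label{S:2}

Let $f=\{f_i\}$ be a countable family of nonnegative measurable functions on a measure space $(\Omega,\mu)$. For $0<\rho\le\infty$ put
\[
N_\rho(f)=\sup\Bigg\{\bigg\|\Big(\sum_i(c_if_i)^\rho\Big)^{\frac1\rho}\bigg\|_{L^q(\mu)}:\ c_i\ge0,\ \sum_ic_i^p\le1\Bigg\},
\]
where for $\rho=\infty$ the function inside the norm is $\sup_ic_if_i$. The main example is
\begin{equation}\label{E:family}
\Omega=\Z,\qquad\mu(\{n\})=w_n,\qquad f_i(n)=v_i^{-1/p}K(i,n),
\end{equation}
where $K$ is a nonnegative matrix. Whenever a kernel $U$ is given, $K(i,n)$ stands for $U(i,n)$ if $i\le n$ and for $0$ otherwise. Then $N_1(f)$ is the best constant in \eqref{E:sum}, and \cite[Theorem~2.3]{GPU} says that $N_\infty(f)$, $N_1(f)$ and $N_p(f)$ are equivalent if $p\le1$ and $U$ is regular.

If $p\le q$, Minkowski's inequality gives $N_\rho(f)=\sup_i\|f_i\|_q$ for all $\rho\ge p$. This settles \eqref{E:sum} for $p\le\min(1,q)$, so we turn to $q<p$.

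\begin{definition}\label{D:rec}
Let $0<q<p<\infty$ and $q\le\rho\le\infty$. Write $s\oplus u=(s^\rho+u^\rho)^{1/\rho}$, which means $\max(s,u)$ if $\rho=\infty$. If some $f_i$ is not in $L^q(\mu)$, put $T_\rho(f)=\infty$. Otherwise enumerate the family as $f_1,f_2,\dots$ in any order and put $F_0=0$. For $k\ge1$, let $t_k$ be the largest solution $t\ge0$ of
\begin{equation}\label{E:rec}
\int_\Omega\big[(F_{k-1}\oplus tf_k)^q-F_{k-1}^q\big]\,d\mu=t^p,
\end{equation}
and let $F_k=F_{k-1}\oplus t_kf_k$. We set $T_\rho(f)=\sum_kt_k^p$.
\end{definition}

Each term of this series is found from one scalar equation and is never revised.

\begin{theorem}\label{T:rec}
Let $0<q<p<\infty$ and $q\le\rho\le\infty$. For every family $f$ and every enumeration,
\[
T_\rho(f)^{\frac1q-\frac1p}\le N_\rho(f)\le2^{\frac1q}\,T_\rho(f)^{\frac1q-\frac1p}.
\]
In particular, if $q\le1$ and $U$ is any kernel, then \eqref{E:sum} holds if and only if $T_1(f)<\infty$ for the family \eqref{E:family}.
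\end{theorem}

We next examine the equivalence theorem itself. For $p<1$, one half of it needs no hypothesis. This can also be deduced from Pisier's theorem~\cite{Pis} and the $p$-normability of weak $L^p$~\cite{Kal}.

\begin{theorem}\label{T:small}
If $0<q<p<1$, then every family $f$ satisfies
\[
N_\infty(f)\le N_1(f)\le\Big(\frac2{1-r}\Big)^{\frac1q}(1-p)^{-\frac1p}N_\infty(f).
\]
\end{theorem}

The comparison of $N_p$ with $N_\infty$ does depend on the kernel. For a probability measure $\nu$ and $h\ge0$, write $\|h\|_\nu=\sup_{\lambda>0}\lambda\,\nu(\{h\ge\lambda\})$. For a nonnegative matrix $K\not\equiv0$, define $\gamma(K)\in[1,\infty]$ by
\begin{equation}\label{E:gamma}
\frac1{\gamma(K)}=\inf_{x,\nu}\sum_i\|P_i\|_\nu,\qquad P_i(n)=\frac{x_iK(i,n)}{\sum_jx_jK(j,n)}.
\end{equation}
Here $x$ runs over finitely supported nonnegative sequences, and $\nu$ runs over finitely supported probability measures on the set where the denominator is positive. Note that $\sum_iP_i=1$ on that set. We put $\gamma(0)=1$. Powers of matrices are taken entrywise.

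\begin{theorem}\label{T:class}
Let $0<q<p<\infty$ and let $K\not\equiv0$ be a nonnegative matrix. Let $\Gamma\in[1,\infty]$ be the least constant such that the family \eqref{E:family} satisfies $N_p(f)\le\Gamma N_\infty(f)$ for all weights $v,w$. Then
\[
(1-r)^{\frac1q}\,\gamma(K^p)^{\frac1p}\le\Gamma\le\Big(\frac2{1-r}\Big)^{\frac1q}\gamma(K^p)^{\frac1p}.
\]
In particular, for $q<p\le1$ the quantities $N_\infty(f)$, $N_1(f)$ and $N_p(f)$ are equivalent uniformly in the weights if and only if $\gamma(K^p)<\infty$.
\end{theorem}

The condition does not involve $q$, so the equivalence for one $q<p$ implies it for all $q$. For regular kernels we can determine the size of $\gamma$.

\begin{theorem}\label{T:loglog}
Let $0<p<\infty$ and $\kappa\ge3$. Then
\[
\sup\{\gamma(K^p):\ U\text{ is $\kappa$-regular}\}\approx\log\log\kappa.
\]
Moreover, $\gamma(K^p)=\infty$ for the monotone kernel given by $U(i,n)^p=2^{n-i}/(n-i+1)$ for $i\le n$ and $U(i,n)=0$ for $i>n$.
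\end{theorem}

Thus for $q<p$ the optimal constant in \cite[Theorem~2.3]{GPU} is of order $(\log\log\kappa)^{1/p}$, whereas the argument there loses a power of $\kappa$. It also follows that the constants in \cite[Theorem~3.1]{GPU} must be allowed to depend on $\kappa$.

The condition $\gamma<\infty$ holds well beyond regular kernels, and it can be easy to check.

\begin{proposition}\label{P:ex}
Let $\kappa\ge1$. If $K(i,n')K(i',n)\le\kappa K(i,n)K(i',n')$ whenever $i\le i'$ and $n\le n'$, then $\gamma(K)\le2(1+\log4\kappa)$.
\end{proposition}

This applies with $\kappa=1$ to $U(i,n)=\varphi(n-i)$ for every positive log-concave sequence $\varphi$. An example which is not regular is $\varphi(t)=e^{\sqrt t}$.

\section{Supremum operators with arbitrary kernels}\label{S:3}

Let $\sigma_i$ be the norm of the functional $a\mapsto\sum_{j\le i}a_j$ on $\ell^p(v)$, that is,
\[
\sigma_i=\sup_{j\le i}v_j^{-1/p}\quad\text{if }p\le1,\qquad\sigma_i=\Big(\sum_{j\le i}v_j^{1-p'}\Big)^{1/p'}\quad\text{if }p>1.
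\]
Put $\overline K(i,n)=\max_{i\le j\le n}U(j,n)$ for $i\le n$, and $\overline K(i,n)=0$ otherwise. On $\Z$ with the measure $w$, consider the family
\[
g_i(n)=\sigma_i\overline K(i,n).
\]

\begin{theorem}\label{T:sup}
Let $0<p<\infty$ and $0<q\le\infty$, and let $U$ be any kernel. Then the best constant $C$ in \eqref{E:sup} satisfies $C\approx N_\infty(g)$. Consequently,

\textup{(i)} if $p\le q$, then $C\approx\sup_i\sigma_i\big(\sum_{n\ge i}\overline K(i,n)^qw_n\big)^{1/q}$;

\textup{(ii)} if $q<p$, then $C\approx T_\infty(g)^{\frac1q-\frac1p}$.
\end{theorem}

In case (ii), equation \eqref{E:rec} reads $\sum_nw_n\big(t^qg_k(n)^q-F_{k-1}(n)^q\big)_+=t^p$.

In \cite[Theorem~3.10]{GPU}, for $p\ge1$ and regular $U$, inequality \eqref{E:sup} is shown to be equivalent to each of
\begin{align}
\Bigg(\sum_nw_n\Big[\sum_{i\le n}U(i,n)^pa_i^p\Big]^r\Bigg)^{\frac1q}&\le C'\Bigg(\sum_n\sigma_n^{-p}a_n^p\Bigg)^{\frac1p},\label{E:C1}\\
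\Bigg(\sum_nw_n\Big[\sup_{i\le n}U(i,n)^p\sum_{j\le i}a_j^p\Big]^r\Bigg)^{\frac1q}&\le C''\Bigg(\sum_n\sigma_n^{-p}a_n^p\Bigg)^{\frac1p}.\label{E:C2}
\end{align}
The next theorem gives the exact scope of these equivalences.

\begin{theorem}\label{T:equiv}
Let $0<p,q<\infty$, and let $C,C',C''$ be the best constants in \eqref{E:sup}, \eqref{E:C1} and \eqref{E:C2}.

\textup{(i)} For every kernel, $C\approx C''$.

\textup{(ii)} Let $U$ be nonincreasing in the first variable, with $K\not\equiv0$. Then $C\lesssim C'$, and $C\approx C'$ if $p\le q$. If $q<p$, the least $\Gamma'$ such that $C'\le\Gamma'C$ for all weights satisfies $\Gamma'\approx\gamma(K^p)^{1/p}$.
\end{theorem}

The integral inequality can be handled in the same way.

\begin{theorem}\label{T:cont}
Let $1\le p<\infty$ and $0<q<\infty$. Let $U\ge0$ be measurable on $\R^2$ and let $v,w$ be weights on $\R$. Assume that the norm $\sigma(y)$ of the functional $h\mapsto\int_{-\infty}^yh$ on $L^p(v)$ is finite for every $y$. On $(\R,w\,dx)$ put
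\[
g_k(x)=\esssup\{\sigma(y)U(y,x):\ y\le x,\ 2^k<\sigma(y)\le2^{k+1}\},\qquad k\in\Z.
\]
Then the best constant in the inequality
\[
\bigg(\int_\R\Big(\esssup_{y\le x}U(y,x)\int_{-\infty}^yh\Big)^qw(x)\,dx\bigg)^{\frac1q}\le C\bigg(\int_\R h^pv\bigg)^{\frac1p},\qquad h\ge0,
\]
is equivalent to $\sup_k\|g_k\|_q$ if $p\le q$, and to $T_\infty(g)^{\frac1q-\frac1p}$ if $q<p$.
\end{theorem}

For regular kernels, the criteria of~\cite{GPU} are closed formulas in $U$, $v$ and $w$. It is natural to ask for such a formula in Theorem~\ref{T:sup}(ii), at least when $U$ is monotone. We first make the question precise.

\begin{definition}\label{D:formula}
An \emph{expression} is built in finitely many steps from positive constants and the symbols
\[
U(x,y),\qquad v_x,\qquad w_x,\qquad[x\le y+c]\quad(c\in\Z),
\]
where $x,y$ are variables, by means of the operations
\[
E+F,\qquad EF,\qquad E^\alpha\quad(\alpha\in\R),\qquad\sum_zE,\qquad\max_zE.
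\]
It is evaluated for positive data $U,v,w$ on a finite interval $J\subset\Z$, over which all variables range. A \emph{bracket} $[x\le y+c]$ equals $1$ if the inequality holds and $0$ otherwise, and in this definition $0^\alpha=0$. A \emph{closed formula} is an expression without free variables.
\end{definition}

Any depth of nesting is allowed, and brackets provide restricted ranges and shifted indices. All the quantities $A_k$ and $D_k$ of~\cite{GPU} have this form. Let $C_J(U,v,w)$ denote the best constant in \eqref{E:sup} with all indices restricted to $J$.

\begin{theorem}\label{T:no}
Let $0<q<p<\infty$ and let $\Phi$ be a closed formula. There is a constant $c$ with the following property. For every $R$ there exist a finite interval $J$, a positive monotone kernel $U$ and positive weights $v,v',w$ on $J$ such that
\[
c^{-1}\Phi(U,v,w)\le\Phi(U,v',w)\le c\,\Phi(U,v,w)\quad\text{and}\quad C_J(U,v',w)>R\,C_J(U,v,w).
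\]
If $p\le1$, the same holds for the best constant in \eqref{E:sum}.

Consequently, for $0<p,q\le\infty$, there is a closed formula equivalent to $C_J$, uniformly in $J$, in positive monotone kernels and in positive weights, if and only if $p\le q$ or $p=\infty$.
\end{theorem}

\section{Proofs of the results from Section~\ref{S:2}}\label{S:4}

By monotone convergence, finitely supported sequences $c$ suffice in the definition of $N_\rho$.

\begin{proof}[Proof of Theorem~\ref{T:rec}]
We may assume that all $f_k$ lie in $L^q$. Since $q\le\rho$, the function
\begin{equation}\label{E:dim}
s\mapsto(s\oplus u)^q-s^q
\end{equation}
is nonincreasing on $[0,\infty)$ for each $u\ge0$. Hence the left-hand side $\phi_k(t)$ of \eqref{E:rec} satisfies $0\le\phi_k(t)\le t^q\|f_k\|_q^q$, and it is continuous by dominated convergence. As $q<p$, the largest solution $t_k$ exists, and
\begin{equation}\label{E:after}
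\phi_k(t)\le t^p\qquad\text{for }t\ge t_k.
\end{equation}
Write $T=T_\rho(f)$ and $N=N_\rho(f)$. Summing \eqref{E:rec}, we get
\[
\sum_{j\le k}t_j^p=\int F_k^q\,d\mu\le N^q\Big(\sum_{j\le k}t_j^p\Big)^r,
\]
so $T^{1-r}\le N^q$.

Conversely, given $c$, put $d_k=\max(c_k,t_k)$, $H_0=0$ and $H_k=H_{k-1}\oplus d_kf_k$. Then $H_{k-1}\ge F_{k-1}$. The monotonicity of \eqref{E:dim} and \eqref{E:after} give
\[
\int(H_k^q-H_{k-1}^q)\,d\mu\le\phi_k(d_k)\le d_k^p\le t_k^p+c_k^p.
\]
We sum over $k$ and take the supremum over all $c$ with $\sum c_k^p=s$. This yields $N^qs^r\le T+s$ for every $s>0$. If $0<T<\infty$, take $s=T$, and if $T=0$, let $s\to0$. In both cases $N^q\le2T^{1-r}$, which is trivial if $T=\infty$.
\end{proof}

The next lemma is a constructive form of the Nikishin--Pisier change of density.

\begin{lemma}\label{L:density}
Let $q<p$ and $0<N_\infty(f)<\infty$. Run the recursion with $\rho=\infty$, and put
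\[
T=T_\infty(f),\qquad F=\sup_kF_k,\qquad d\nu=T^{-1}F^q\,d\mu,\qquad h_i=(f_i/F)^p.
\]
Then $\nu$ is a probability measure. Suppose that $s\ge1$ and $\Lambda$ are such that
\begin{equation}\label{E:triangle}
\Big\|\Big(\sum_i(b_ih_i)^s\Big)^{1/s}\Big\|_\nu\le\Lambda\sum_ib_i\|h_i\|_\nu
\end{equation}
for all finitely supported $b\ge0$. Then $N_{sp}(f)\le\big(\frac2{1-r}\big)^{1/q}\Lambda^{1/p}N_\infty(f)$.
\end{lemma}

\begin{proof}
By the preceding proof, $0<T<\infty$ and $\int F^q\,d\mu=T$. For every $t>0$ we have
\[
\int(t^qf_k^q-F^q)_+\,d\mu\le t^p.
\]
Indeed, the integrand vanishes if $t\le t_k$, and \eqref{E:after} applies otherwise. Dividing by $t^q$ and letting $t\to0$ shows that $f_k=0$ a.e.\ on $\{F=0\}$. The integrand is at least $F^q$ where $t^qf_k^q\ge2F^q$. Thus $T\nu(\{h_k\ge2^{1/r}t^{-p}\})\le t^p$, which means that $\|h_k\|_\nu\le2^{1/r}/T$.

Recall Kolmogorov's inequality
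\begin{equation}\label{E:kolm}
\int h^r\,d\nu\le\frac{\|h\|_\nu^r}{1-r}.
\end{equation}
Let $\sum c_i^p\le1$ and $h=(\sum(c_i^ph_i)^s)^{1/s}$. By \eqref{E:triangle}, $\|h\|_\nu\le\Lambda2^{1/r}/T$. Therefore
\[
\Big\|\Big(\sum_i(c_if_i)^{sp}\Big)^{\frac1{sp}}\Big\|_q^q=T\int h^r\,d\nu\le\frac{2\Lambda^r}{1-r}T^{1-r}\le\frac{2\Lambda^r}{1-r}N_\infty(f)^q.\qedhere
\]
\end{proof}

In the next two proofs, the upper bounds are trivial if $N_\infty(f)$ is $0$ or $\infty$.

\begin{proof}[Proof of Theorem~\ref{T:small}]
Let $s=1/p>1$. For $u_i\ge0$ and $\lambda>0$,
\[
\lambda^s\nu\Big(\Big\{\sum u_i^s\ge\lambda^s\Big\}\Big)\le\sum\int\min(u_i,\lambda)^s\,d\nu\le\sum\|u_i\|_\nu\int_0^\lambda st^{s-2}\,dt=\frac{\lambda^{s-1}}{1-p}\sum\|u_i\|_\nu.
\]
So Lemma~\ref{L:density} applies with $\Lambda=1/(1-p)$. The inequality $N_\infty\le N_1$ is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
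For the upper bound we verify \eqref{E:triangle} with $s=1$ and $\Lambda=\gamma(K^p)$. Indices with $v_i=0$ can be dropped, since for them $f_i=0$ a.e. Put $h=\sum b_ih_i$, and let $E$ be a finite subset of $\{h\ge\lambda\}$ with $\nu(E)>0$. The functions $P_i=b_ih_i/h$ are those of \eqref{E:gamma} for the matrix $K^p$ and $x_i=b_i/v_i$. On $E$ we have $P_i\le b_ih_i/\lambda$. Using the normalized restriction of $\nu$ to $E$ in \eqref{E:gamma}, we get
\[
\frac1{\gamma(K^p)}\le\frac1{\lambda\nu(E)}\sum_ib_i\|h_i\|_\nu.
\]
Taking the supremum over $E$ and $\lambda$ gives \eqref{E:triangle}.

For the lower bound, take $x$, $\nu$ and $P_i$ as in \eqref{E:gamma} for $K^p$. Put $\beta_i=\|P_i\|_\nu$, $\beta=\sum\beta_i$ and
\[
w_n=\nu(\{n\})\Big(\sum_jx_jK(j,n)^p\Big)^{-r},\qquad v_i=\beta_i/x_i\quad\text{if }\beta_i>0.
\]
Consider first the finite family $f$ formed by the indices with $\beta_i>0$. If $\sum c_i^p\le1$, the union bound gives $\|\max_ic_i^pP_i/\beta_i\|_\nu\le1$. By \eqref{E:kolm},
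\[
N_\infty(f)^q=\sup_c\int\Big(\max_i\frac{c_i^pP_i}{\beta_i}\Big)^r\,d\nu\le\frac1{1-r}.
\]
The choice $c_i^p=\beta_i/\beta$ gives $N_p(f)^q\ge\beta^{-r}$. Hence
\begin{equation}\label{E:finite}
N_p(f)\ge(1-r)^{1/q}\beta^{-1/p}N_\infty(f).
\end{equation}
Since $w$ is finitely supported, the remaining $v_i$ can be chosen so large that the corresponding $f_i$ are at most $\eta$ on its support. This increases $N_\infty(f)^q$ by at most $\eta^q\sum w_n$. Let $\eta\to0$ and take the infimum over $x$ and $\nu$.
\end{proof}

To estimate $\gamma$ we use the following consequence of the layer cake formula. For $\alpha\ge0$ and $R\ge1$,
\begin{equation}\label{E:layer}
\int_{\{\alpha\le h\le R\alpha\}}h\,d\nu\le(1+\log R)\|h\|_\nu.
\end{equation}

\begin{lemma}\label{L:sparse}
We have $\gamma(K)\le2(2+\log2m)$ in each of the following cases.

\textup{(a)} For each $n$, at most $m$ of the numbers $K(i,n)$ are nonzero.

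\textup{(b)} The indices $n$ are partitioned into groups of at most $m$ elements, and each $K(i,\cdot)$ is supported in one group.
\end{lemma}

\begin{proof}
(a) At each $n$, the values $P_i(n)\ge1/(2m)$ add up to at least $1/2$. Integrate and use \eqref{E:layer} with $R=2m$.

(b) From each group $Q$ remove the points of measure less than $\nu(Q)/(2m)$. The remaining set $E$ has $\nu(E)\ge1/2$. Suppose that $P_i$ is supported in a group $Q$ with $\nu(Q)>0$, and put $\alpha=\|P_i\|_\nu/\nu(Q)$. Then $P_i\le2m\alpha$ on $E$, and the integral of $P_i$ over $\{P_i<\alpha\}$ is at most $\|P_i\|_\nu$. By \eqref{E:layer}, $\int_EP_i\,d\nu\le(2+\log2m)\|P_i\|_\nu$. Now sum over $i$.
\end{proof}

We also need a comparison principle, which follows by collecting the coefficients that belong to the same majorant:
\begin{equation}\label{E:major}
\text{if each $f_i$ is majorized by some $\tilde f_j$, then $N_\rho(f)\le N_\rho(\tilde f)$ for all $\rho\ge p$.}
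\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:loglog}]
\emph{Upper bound.} If $U$ is $\kappa$-regular, then $U^p$ is $(2\kappa)^p$-regular. So it suffices to show that $\gamma(K)\lesssim\log\log\kappa$. We work with $p=1$ and $q=1/2$. By \eqref{E:finite}, it is enough to prove $N_1(f)\lesssim(\log\log\kappa)N_\infty(f)$ for $f_i=s_iK(i,\cdot)$, where $s$ and $w$ are finitely supported. We normalize so that $\max s_i=\sum w_n=1$.

For $k,l\ge0$, let $n_k$ be the largest $n$ with $\sum_{j\ge n}w_j\ge2^{-k}$, and let $i_l$ be the least $i$ with $s_i\ge2^{-l}$. The sequence $n_k$ is nondecreasing and $i_l$ is nonincreasing. Every nondecreasing $h\ge0$ satisfies
\[
\frac12\sum_k2^{-k}h(n_k)\le\sum_nw_nh(n)\le\sum_k2^{-k}h(n_k).
\]
Moreover $2^{-l}K(i_l,\cdot)\le f_{i_l}$, and $f_i\le2^{1-l}K(i_l,\cdot)$ when $2^{-l}\le s_i<2^{1-l}$. Put $V(l,k)=K(i_l,n_k)$. By \eqref{E:major}, both $N_1$ and $N_\infty$ change only by absolute factors if we pass to the functions $2^{-l}V(l,\cdot)$ and the measure $\{2^{-k}\}$. Write
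\[
\mathcal N(V)=\sup_{\sum c_l\le1}\sum_k2^{-k}\Big(\sum_lc_l2^{-l}V(l,k)\Big)^{1/2}
\]
for the square root of the new $N_1$. The functional $\mathcal N$ is monotone and subadditive, and $\mathcal N(V)<\infty$ because $V$ is bounded.

Let $m$ be the least integer with $2^m\ge32\kappa$. Let $V_1,\dots,V_4$ be the restrictions of $V$ to the pairs $(l,k)$ with $i_l\le n_k$ which satisfy, respectively,
\begin{enumerate}
\item $k\ge m$ and $V(l,k)\le2\kappa V(l,k-m)$;
\item $l\ge m$ and $V(l,k)\le2\kappa V(l-m,k)$;
\item $k<m$ or $n_{k-m}<i_l$;
\item $k\ge m$, $i_l\le n_{k-m}$, and either $l<m$ or $i_{l-m}>n_{k-m}$.
\end{enumerate}
If neither (3) nor (4) holds, then $k,l\ge m$ and $i_l\le i_{l-m}\le n_{k-m}\le n_k$. In that case regularity gives
\[
V(l,k)\le\kappa\big(U(i_l,n_{k-m})+U(n_{k-m},n_k)\big)\le\kappa\big(V(l,k-m)+V(l-m,k)\big),
\]
so (1) or (2) holds. Thus $V\le V_1+V_2+V_3+V_4$. A shift of the index shows that $\mathcal N(V_1)$ and $\mathcal N(V_2)$ are at most $(2\kappa2^{-m})^{1/2}\mathcal N(V)\le\mathcal N(V)/4$. Hence
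\[
\mathcal N(V)\le2\mathcal N(V_3)+2\mathcal N(V_4).
\]
For fixed $k$, condition (4) holds for at most $m$ values of $l$, so Lemma~\ref{L:sparse}(a) applies to $V_4$. For fixed $l$, the function $V_3(l,\cdot)$ is supported in an interval $[k(l),k(l)+m)$. Splitting the indices $l$ according to the parity of $\lfloor k(l)/m\rfloor$, we write $V_3$ as a sum of two matrices as in Lemma~\ref{L:sparse}(b), with groups of at most $2m$ elements. Apply the upper bound of Theorem~\ref{T:class} to these three matrices, each of which is majorized by $V$. We obtain $N_1(f)\lesssim(\log m)N_\infty(f)$, as required.

\emph{Lower bound.} The sequence $\varphi(t)=2^t/(t+1)$, $t=0,1,\dots$, is nondecreasing. For an integer $m\ge2$, put $U(i,n)^p=\varphi(\min(n-i,2m))$ if $i\le n$, and $U(i,n)=0$ otherwise. Then $1\le U(i,n)\le4^{m/p}$ for $i\le n$, so $U$ is $4^{m/p}$-regular. In \eqref{E:gamma} for $K^p$, take $x_i=2^i$ for $1\le i\le2m$ and $x_i=0$ otherwise, and let $\nu$ be uniform on $\{m+1,\dots,2m\}$. On this set,
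\[
P_i(n)\le\frac1{(n-i+1)\log m}\qquad\text{for }i\le n.
\]
Hence $\|P_i\|_\nu\le1/(m\log m)$ and $\gamma(K^p)\ge\frac12\log m$. (This is the classical example showing that weak $L^1$ is not normable.) Take $m=\lfloor p\log_4\kappa\rfloor$ if this number is at least $2$, and use $\gamma\ge1$ otherwise. For the untruncated kernel the same computation works for every $m$, so $\gamma(K^p)=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ex}]
Let $E_i$ be the set of $n$ for which both $\sum_{j\le i}P_j(n)$ and $\sum_{j\ge i}P_j(n)$ are at least $1/4$. Then $\sum_iP_i\chi_{E_i}\ge1/2$. Let $n<n'$ belong to $E_i$. Summing $P_j(n')P_i(n)\le\kappa P_j(n)P_i(n')$ over $j\le i$ gives $P_i(n)\le4\kappa P_i(n')$. Summing $P_i(n')P_j(n)\le\kappa P_i(n)P_j(n')$ over $j\ge i$ gives $P_i(n')\le4\kappa P_i(n)$. By \eqref{E:layer}, $\int_{E_i}P_i\,d\nu\le(1+\log4\kappa)\|P_i\|_\nu$. It remains to sum over $i$.
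\end{proof}

\section{Proofs of the results from Section~\ref{S:3}}\label{S:5}

\begin{proof}[Proof of Theorem~\ref{T:sup}]
We use the standard dyadic discretization of $\sigma$. The partial sums of $a$ are nondecreasing, so $U$ may be replaced by $\overline K$ in \eqref{E:sup}.

Let $c$ be finitely supported and let $0<s_i<\sigma_i$. Choose $a^{(i)}\ge0$ in the unit ball of $\ell^p(v)$ with $\sum_{j\le i}a^{(i)}_j\ge s_i$. The sequence $a=\max_ic_ia^{(i)}$ satisfies $\sum a_j^pv_j\le\sum c_i^p$ and $\sum_{j\le i}a_j\ge c_is_i$. Letting $s_i\uparrow\sigma_i$, we get $N_\infty(g)\le C$.

Conversely, assume that $N_\infty(g)<\infty$. If $\sigma_i=\infty$, then $\overline K(i,\cdot)=0$ on the support of $w$, so such $i$ can be ignored. It suffices to consider finitely supported $a$. Let $a$ vanish to the left of $i_*$, and put
\[
I_k=\{i\ge i_*:2^k<\sigma_i\le2^{k+1}\},\qquad b_k=\Big(\sum_{j\in I_k}a_j^pv_j\Big)^{1/p},\qquad d_k=\sum_{l\le k}2^{l-k}b_l.
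\]
Then $\|d\|_p\lesssim\|b\|_p$, by the triangle inequality if $p\ge1$ and by the subadditivity of $t^p$ if $p<1$. The definition of $\sigma$ gives $\sum_{j\in I_l}a_j\le2^{l+1}b_l$. If $i\in I_k$ and $i_k=\min I_k$, it follows that
\[
\overline K(i,n)\sum_{j\le i}a_j\le2^{k+1}d_k\overline K(i_k,n)\le2d_kg_{i_k}(n).
\]
Hence $C\lesssim N_\infty(g)$. Assertions (i) and (ii) now follow from Section~\ref{S:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
(i) The number $(C'')^p$ is the best constant in \eqref{E:sup} with $(p,q,U,v)$ replaced by $(1,r,U^p,\sigma^{-p})$. For these data, $\sigma_i$ is replaced by $\sigma_i^p$ and $g_i$ by $g_i^p$. Theorem~\ref{T:sup} therefore gives $C''\approx N_\infty(g)\approx C$.

(ii) Now $\overline K=K$, so $C'=N_p(g)$, while $C\approx N_\infty(g)$. Everything except the lower bound for $\Gamma'$ follows from Section~\ref{S:2}.

For that bound, take the weights constructed in the proof of Theorem~\ref{T:class} and put $s_i=v_i^{-1/p}>0$. We may assume that $s_i\to0$ as $i\to-\infty$. Let $\bar s_i=\max_{j\le i}s_j$. By \eqref{E:major}, the families $\{s_iK(i,\cdot)\}$ and $\{\bar s_iK(i,\cdot)\}$ have the same $N_p$ and the same $N_\infty$. Choose a strictly increasing sequence $\sigma$ with $\bar s\le\sigma\le2\bar s$. It is generated by the weight $\tilde v$ defined by $\tilde v_i=\sigma_i^{-p}$ if $p\le1$, and by $\tilde v_i^{1-p'}=\sigma_i^{p'}-\sigma_{i-1}^{p'}$ if $p>1$. For the weights $\tilde v,w$ we have $C'/C\approx N_p(f)/N_\infty(f)$, which proves the claim.
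\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
By Section~\ref{S:2}, it suffices to show that $C\approx N_\infty(g)$. Put $I_k=\{2^k<\sigma\le2^{k+1}\}$ and $b_k=\|h\chi_{I_k}\|_{L^p(v)}$, and define $d_k$ as above. For $y\in I_k$ we have $\int_{-\infty}^yh\le2\sigma(y)d_k$. Hence $C\le4N_\infty(g)$.

Conversely, in each nonempty $I_k$ choose a point $y_k$, and choose $h_k\ge0$ in the unit ball of $L^p(v)$ with $\int_{-\infty}^{y_k}h_k\ge2^k$. For finitely supported $c$, the function $h=\max_kc_kh_k$ has norm at most $\|c\|_p$, and $\int_{-\infty}^yh\ge c_k\sigma(y)/2$ for $y\in I_k$, $y\ge y_k$. Letting $y_k\downarrow\inf I_k$, we get $N_\infty(g)\le2C$ by monotone convergence.
\end{proof}

The rest of the paper is devoted to Theorem~\ref{T:no}. We construct data for which the best constant measures the size of a certain set $S$. Membership of any single point in $S$ changes the data only by a bounded factor, and this prevents a formula from measuring $S$. Monotonicity of the kernel is arranged at the end.

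Let $G\ge2$ and $A\ge1$ be integers. Two integers $s,s'$ are \emph{$(G,A)$-close} if $s=s'$, or if $|s|,|s'|\ge G$ and $1/A\le s/s'\le A$. Closeness is preserved under addition of nonnegative pairs and under multiplication by a positive integer. Let $\bx,\bx'$ be lists of equal length in a finite interval $I\subset\Z$. We call them \emph{$(G,A)$-similar in $I$} if, after the endpoints of $I$ are appended to both, all corresponding differences of entries are $(G,A)$-close. In particular, the entries of similar lists are ordered in the same way.

\begin{lemma}\label{L:similar}
\textup{(a)} If $\bx,\bx'$ are $(3G,A)$-similar in $I$, there is an at most $6A$-to-one map $z\mapsto z'$ of $I$ into itself such that $(\bx,z)$ and $(\bx',z')$ are $(G,6A)$-similar for every $z$.

\textup{(b)} Identify $I=I_1\times\dots\times I_m$ with an interval by means of the lexicographic order. Suppose that, for each $j$, the $j$-th coordinates of two lists are $(G,A)$-similar in $I_j$. Then the lists are $(G,2A)$-similar in $I$.
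\end{lemma}

\begin{proof}
(a) Consider corresponding gaps between consecutive entries, endpoints included, and identify them with $[0,\ell]$ and $[0,\ell']$. If $\ell=\ell'$, put $z'=z$. Otherwise $\ell,\ell'\ge3G$. Let $\psi\colon[0,\ell]\to[0,\ell']$ be the increasing bijection which has slope $1$ on $[0,G]$ and $[\ell-G,\ell]$ and is linear in between. Its slopes lie in $[1/(3A),3A]$. Put $z'=\lfloor\psi(z)\rfloor$. This map has the stated multiplicity, and the pairs $(z,z')$ and $(\ell-z,\ell'-z')$ are $(G,6A)$-close. The distances to the other entries are obtained by adding old differences.

(b) Let $x<y$ first differ in the $j$-th coordinate, and put $\pi_k=\prod_{l>k}|I_l|$. Then
\begin{equation}\label{E:lex}
y-x=\big(1+(y_j-x_j-1)\pi_j\big)+\sum_{k>j}\big((y_k-\min I_k)+(\max I_k-x_k)\big)\pi_k.
\end{equation}
The corresponding entries $x'<y'$ first differ in the same coordinate. Each term of \eqref{E:lex} is $(G,2A)$-close to its counterpart. For the first term, this holds because $\max(s,s\pi_j/2)\le1+(s-1)\pi_j\le s\pi_j$ when $s\ge2$.
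\end{proof}

We now fix $0<q<p<\infty$ and describe the construction. It depends on integers $L\ge2$, $H\ge1$ and $Z$. Let $Y=\{0,\dots,3L\}^H$, identified lexicographically with $\{0,\dots,B-1\}$. The coordinates of its elements are called \emph{digits}. Put
\[
S=\{0,\dots,L-1\}^H,\qquad S'=\{0,\dots,2L-1\}^H,
\]
so that $|S'|=2^H|S|$. Let $m$ be the least positive integer with $(mB)^{1-r}\le m$, and put $\varepsilon=(mB)^{-1/q}$. For $Z\ge B$, let $X=\{-Z,\dots,2Z-1\}\supset Y$.

The elements of $J_1=X^m$ are called \emph{words}, and their coordinates are called \emph{letters}. The elements of $J_2=\{1,\dots,m\}\times Y$ are called \emph{cells}. Order both sets lexicographically, place $J_2$ after $J_1$, and identify the union with $J=\{1,\dots,|J|\}$.

Define a matrix $M$ on $J\times J$ by $M(x,n)=1$ if $x$ is a word and $n=(j,y)$ is a cell with $x_j=y$, and by $M(x,n)=\varepsilon$ in all other cases. Put
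\[
\theta_x=\big(1+\#\{j:x_j\notin S\}\big)^{-1/p}\ \text{ for words},\qquad\theta_x=1\ \text{ for cells}.
\]
Define $\theta'$ in the same way using $S'$. All values of $M$, $\theta$ and $\theta'$ lie in $[\varepsilon,1]$, and $\varepsilon$ does not depend on $Z$.

\begin{lemma}\label{L:norm}
On $J_2$ with the counting measure, the family $f_x(n)=\theta_xM(x,n)[x\le n]$, $x\in J$, satisfies
\[
m|S|^{1-r}\le N_\infty(f)^q\le N_p(f)^q\le3m|S|^{1-r}.
\]
The same holds with $\theta'$ and $S'$ in place of $\theta$ and $S$.
\end{lemma}

\begin{proof}
For the lower bound, give the coefficient $|S|^{-1/p}$ to each constant word $(y,\dots,y)$ with $y\in S$.

For the upper bound, let $\sum c_x^p\le1$. The entries of $M$ equal to $\varepsilon$ contribute at most $mB\varepsilon^q=1$ to $N_p(f)^q$. The other entries contribute
\[
\sum_{(j,y)\in J_2}\Big(\sum_{x\in J_1:\,x_j=y}\theta_x^pc_x^p\Big)^r.
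\]
By H\"older's inequality, applied for each $j$ separately, the cells with $y\in S$ give at most $m|S|^{1-r}$. Again by H\"older's inequality, the remaining cells give at most
\[
(mB)^{1-r}\Big(\sum_{x\in J_1}c_x^p\theta_x^p\,\#\{j:x_j\notin S\}\Big)^r\le(mB)^{1-r}\le m.\qedhere
\]
\end{proof}

A \emph{reduced expression} is defined as in Definition~\ref{D:formula}, with the symbols $M(x,y)$ and $\theta_x$ in place of $U$, $v$ and $w$. We write $E(\bx)$ for its value on a list $\bx$ which contains the values of its free variables. We write $E'(\bx)$ for the value with $\theta'$ in place of $\theta$.

The \emph{$j$-th trace} of a list in $J$ consists of the $j$-th letters of its words and the second coordinates of its cells of the form $(j,y)$. Two lists $\bx,\bx'$ are \emph{$(G,A)$-matched} if at most $A$ indices $j$ can be declared \emph{open}, and the others \emph{closed}, so that the following conditions hold.
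\begin{itemize}
\item Corresponding entries are either both words, or both cells with the same first coordinate, which is an open index.
\item If $j$ is open, the $j$-th traces, with $0$ and $B-1$ appended, are $(G,A)$-similar in $X$.
\item If $j$ is closed, corresponding entries of the $j$-th traces either coincide and lie outside $Y$, or both lie in $Y$. Moreover, for each $h\le H$, the $h$-th digits of the entries in $Y$ form $(G,A)$-similar lists in $\{0,\dots,3L\}$ after $L$ is appended to the first list and $2L$ to the second.
\end{itemize}
By Lemma~\ref{L:similar}(b), the traces at a closed index satisfy the condition for an open index with $2A$ in place of $A$. So we may open one more index at the cost of doubling $A$. Applying \eqref{E:lex} in $J_1$ and in $J_2$, and adding distances across their common boundary, we also see that $(G,A)$-matched lists are $(G,4A)$-similar in $J$.

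\begin{lemma}\label{L:game}
For every reduced expression $E$ there is a $G$, and for every $A$ there is a $c$, both independent of $L,H,Z$, with the following property. If $Z$ is sufficiently large in terms of $E,L,H,p,q$, then
\[
c^{-1}E(\bx)\le E'(\bx')\le c\,E(\bx)
\]
for all $(G,A)$-matched lists $\bx,\bx'$.
\end{lemma}

\begin{proof}
We begin with an auxiliary fact. Let $E_0$ be obtained from $E$ by replacing $M$ and $\theta$ with $1$. By induction on $E$, there is an $\alpha=\alpha(E)$ such that $E$ and $E'$ lie between $\varepsilon^\alpha E_0$ and $\varepsilon^{-\alpha}E_0$. The expression $E_0$ involves only brackets and constants. Induction and Lemma~\ref{L:similar}(a) show that, for a suitable $G_0=G_0(E)$, its values on $(G_0,A)$-similar lists in $J$ agree up to a factor depending only on $E$ and $A$.

Suppose that $Q\subset J_1$ is an interval which contains no entry of $\bx$, and that $|Q|/3$ is an integer not less than $G_0$. If $z,\tilde z$ lie in the middle third of $Q$, then $(\bx,z)$ and $(\bx,\tilde z)$ are $(G_0,2)$-similar. Therefore
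\begin{equation}\label{E:flat}
E(\bx,z)\le D\,E(\bx,\tilde z),
\end{equation}
where $D$ depends only on $E$ and $\varepsilon$. The same holds for $E'$.

We now prove the lemma by induction on the expression. A bracket has the same value on matched lists if $G$ is large enough. So does $M$, because traces preserve equalities. If $x,x'$ are corresponding words and $j$ is closed, then $x_j\in S$ if and only if $x'_j\in S'$. Hence $\theta_x$ and $\theta'_{x'}$ agree up to the factor $(1+A)^{1/p}$. The property clearly passes to $E+F$, $EF$ and real powers.

Assume that $E$ has the property with parameter $G$, and let $\bx,\bx'$ be $(3G,A)$-matched. We must treat $\max_zE(\bx,z)$ and $\sum_zE(\bx,z)$. The argument is symmetric, so we prove only that these are bounded by constant multiples of their primed counterparts. Call $z'$ an \emph{answer} to $z$ if $(\bx,z)$ and $(\bx',z')$ are $(G,12A)$-matched.

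\emph{Cells.} If $z=(j,y)$, open the index $j$ and apply Lemma~\ref{L:similar}(a) to the $j$-th traces. Since $0$ and $B-1$ have been appended, the image $y'$ lies in $Y$. Thus $(j,y')$ is an answer, and this map of $J_2$ into itself is at most $12A$-to-one. This handles both the maximum and the sum over cells.

\emph{The maximum over words.} We construct an answer letter by letter. At an open index, use Lemma~\ref{L:similar}(a). At a closed index, keep the letter if it lies outside $Y$, and otherwise apply Lemma~\ref{L:similar}(a) to each of its digits.

\emph{The sum over words.} Here we need answers with bounded multiplicity, so we first discard a negligible set. For a word $z$ which is not an entry of $\bx$, let $j(z)$ be the least $j\ge1$ such that $z_1\dots z_j$ is not a prefix of a word in $\bx$. Call $z$ \emph{rare} if $z_l\in Y$ for some $l>j(z)$.

For such $z$ and $l$, the interval $Q$ of all words beginning with $z_1\dots z_{l-1}$ contains no entry of $\bx$. Its middle third has at least $Z$ elements. The words of $Q$ whose $l$-th letter lies in $Y$ belong to this middle third and form the proportion $B/Z$ of it. For fixed $l$, distinct intervals $Q$ are disjoint. By \eqref{E:flat},
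\[
\sum_{z\text{ rare}}E(\bx,z)\le\frac{mDB}Z\sum_{z\in J_1}E(\bx,z)\le\frac12\sum_{z\in J_1}E(\bx,z)
\]
once $Z\ge\max(G_0,2mDB)$.

It remains to answer the words which are not rare. An entry of $\bx$ is answered by the corresponding entry of $\bx'$. For any other such $z$, put $j=j(z)$ and open this index. If $j>1$, take a word in $\bx$ which shares the first $j-1$ letters with $z$, and copy the first $j-1$ letters of $z'$ from the corresponding word in $\bx'$. At the open indices $l\ge j$, use the maps from Lemma~\ref{L:similar}(a). At the closed indices $l>j$, keep the letter $z_l$, which lies outside $Y$. The resulting word $z'$ is an answer.

Since traces preserve equalities, $z'$ determines $j$ and the first $j-1$ letters of $z$. It also determines the letters of $z$ at the closed indices $l>j$. At most $A+1$ letters remain, with at most $12A$ possibilities for each. So the multiplicity of $z\mapsto z'$ is at most $(12A)^{A+1}$, and the induction hypothesis completes the proof.
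\end{proof}

To obtain a monotone kernel, let $\tau$ be large, put $\lambda_x=\tau^{2^x}$ for $x\in J$, and define
\begin{equation}\label{E:data}
U(x,n)=M(x,n)\frac{\lambda_n}{\lambda_x},\qquad v_x=(\theta_x\lambda_x)^{-p},\qquad
w_n=\begin{cases}\lambda_n^{-2q},&n\in J_1,\\ \lambda_n^{-q},&n\in J_2.\end{cases}
\end{equation}
Define $v'$ in the same way using $\theta'$. The kernel $U$ is monotone when $\tau\ge1/\varepsilon$. Let $\mathbf e$ be the list $(\min J,\max J_1,\max J)$. The next lemma removes the factors $\lambda_x$ from a formula. It rests on an elementary case of the elimination of quantifiers for powers of $2$, cf.~\cite{Sem}.

\begin{lemma}\label{L:degree}
For every closed formula $\Phi$ there is a reduced expression $\widehat\Phi$, depending only on $\Phi,p,q$, such that, as $\tau\to\infty$,
\[
\Phi(U,v,w)=\tau^\delta\widehat\Phi(\mathbf e)(1+o(1))\quad\text{and}\quad\Phi(U,v',w)=\tau^\delta\widehat\Phi'(\mathbf e)(1+o(1))
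\]
with the same real number $\delta=\delta(\mathbf e)$.
\end{lemma}

\begin{proof}
Treat the entries of $\mathbf e$ as three additional variables. Call a set of lists \emph{simple} if it is described by a Boolean combination of brackets. The negation of a bracket is a bracket, so the indicator of a simple set is an expression. Call a function \emph{simple} if it has the form $\sum_a\alpha_a2^{x_a}$, with fixed real coefficients, on each member of a finite partition into simple sets.

The sets where a simple function is positive, zero or negative are simple. This follows by induction on the number of nonzero coefficients. If one of the variables involved exceeds all the others by more than a suitable constant, its coefficient determines the sign. Otherwise two of these variables differ by a bounded integer, and after fixing this difference we can merge their terms. In particular, the maximum of finitely many simple functions is simple.

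We claim that for each expression $E$, evaluated on \eqref{E:data}, the set $\{E\ne0\}$ is simple and
\[
E(\bx)=\tau^{\delta(\bx)}\widehat E(\bx)(1+o(1)),
\]
where $\delta$ is a simple function and $\widehat E$ is a reduced expression. The descriptions of these three objects depend only on $E,p,q$. The claim is clear for the initial symbols, and it passes to products and powers. For a sum of two expressions, we retain the nonzero terms with the largest exponent by inserting indicators of simple sets.

Consider $\sum_zE(\bx,z)$ or $\max_zE(\bx,z)$. Split $\{E\ne0\}$ into finitely many sets, each given by a conjunction of brackets, on which $\delta$ has fixed coefficients. For fixed $\bx$, each of them is an interval of values $z\in J$ on which $\delta(\bx,\cdot)$ is monotone. Its endpoints belong to a fixed finite collection of terms $x_a+c$. Hence the set of $\bx$ with $E(\bx,\cdot)\not\equiv0$ is simple. On this set the largest exponent $\delta^*(\bx)$ of a nonzero term is attained at one of the points $x_a+c$, so $\delta^*$ is simple. The leading coefficient is the sum, or the maximum, of $\widehat E(\bx,z)$ over the simple set where $\delta(\bx,z)=\delta^*(\bx)$. This proves the claim, and the lemma is the case $E=\Phi$.
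\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:no}]
Take $\widehat\Phi$ from Lemma~\ref{L:degree}, take $G$ from Lemma~\ref{L:game} applied to $\widehat\Phi$, and put $L=G$. The list $\mathbf e$ is $(G,2)$-matched with itself, with $m$ as the only open index. Indeed, its words have no letters in $Y$, and the one-entry lists $(L)$ and $(2L)$ are $(G,2)$-similar in $\{0,\dots,3L\}$. Let $H$ be arbitrary, and choose $Z$ as Lemma~\ref{L:game} requires. By the two lemmas, for all large $\tau$ the numbers $\Phi(U,v,w)$ and $\Phi(U,v',w)$ agree up to a factor which does not depend on $H$.

To find the best constants, substitute $a_x=\theta_x\lambda_xc_x$. Then $\sum a_x^pv_x=\sum c_x^p$ and
\[
w_n^{1/q}U(i,n)a_j=(w_n^{1/q}\lambda_n)\,M(i,n)\,\theta_jc_j\,\frac{\lambda_j}{\lambda_i}.
\]
As $\tau\to\infty$, the factor $w_n^{1/q}\lambda_n$ tends to $\chi_{J_2}(n)$, and $\lambda_j/\lambda_i\to0$ for $j<i$. Since $J$ is finite, $C_J(U,v,w)\to N_\infty(f)$, where $f$ is the family of Lemma~\ref{L:norm}. The same applies to $v'$ and $\theta'$, so
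\[
\lim_{\tau\to\infty}\bigg(\frac{C_J(U,v',w)}{C_J(U,v,w)}\bigg)^q\ge\frac13\Big(\frac{|S'|}{|S|}\Big)^{1-r}=\frac{2^{H(1-r)}}3.
\]
This exceeds $R^q$ when $H$ is large. The best constant in \eqref{E:sum} tends to $N_1(f)$, which lies between $N_\infty(f)$ and $N_p(f)$ if $p\le1$. By Lemma~\ref{L:norm}, the same conclusion holds for it.

Finally, if $p\le q$ and $p<\infty$, a closed formula is given by Theorem~\ref{T:sup}(i), whose proof applies to any interval of integers. If $p=\infty$, one is obtained by inserting $a=1/v$ into \eqref{E:sup}.
\end{proof}

\end{document}
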